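\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{hypothese}[theor]{Hypothesis}
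\theoremstyle{remark}
\newtheorem{rema}[theor]{Remark}

\begin{document}

\title{Zariski density of potentially Barsotti--Tate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime $p$, a finite field $\FF$ of characteristic $p$ and a continuous representation
\[ \rhobar : G_{\Qp}\longrightarrow \GL_n(\FF). \]
The lifts of $\rhobar$ are parametrized by its framed deformation ring $R$, a complete local noetherian algebra over $\OO=W(\FF)$. By a \emph{point} we mean an $\OO$-algebra map $R\to\Qpbar$. The most basic points of geometric origin are those which occur in the Tate module of an abelian variety over $\Qp$. How much of $\Spec R$ do they see? Is there a nonzero element of $R$ which vanishes at all of them?

A Tate module has only the Hodge--Tate weights $0$ and $1$, so this is a question about points of fixed weight. When $n=2$ the weight $(0,1)$ is regular. Points of any fixed regular weight are known to be Zariski dense, by work of Hellmann--Schraen, Emerton--Pa\v{s}k\=unas and B\"ockle--Iyengar--Pa\v{s}k\=unas (\cite{HelS,EP,BIP2}). As soon as $n\geq3$ the weights $0$ and $1$ must repeat, and these results no longer apply.

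We prove density in every even dimension, for the Hodge type of an abelian variety, under the following assumptions.

\begin{hypothese}\label{hyp}
\begin{enumerate}
\item The prime $p$ is odd and $n=2g$ is even.
\item The representation $\rhobar$ is a direct sum of absolutely irreducible representations of dimension at most $2$.
\end{enumerate}
\end{hypothese}

For instance $\rhobar$ may be trivial, or any sum of characters. Let $h\geq1$ be an integer. We say that a lift of $\rhobar$ is \emph{of type $h$} if it is crystabelline, i.e.\ crystalline over some $\Qp(\mu_{p^m})$, and its Hodge--Tate weights are $0$ and $h$, each with multiplicity $g$. Points of type $1$ are potentially Barsotti--Tate.

\begin{theor}\label{thm:main}
Under Hypothesis \ref{hyp}, for each fixed $h\geq1$ the points of type $h$ are Zariski dense in $\Spec R$.
\end{theor}

Two statements follow. The first answers the opening question.

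\begin{cor}\label{cor:ab}
Under Hypothesis \ref{hyp}, the points which are direct summands of $V_p(\mathsf A)\otimes\Qpbar$, for some abelian variety $\mathsf A/\Qp$ with potentially good reduction, are Zariski dense in $\Spec R$.
\end{cor}

\begin{cor}\label{cor:lift}
Under Hypothesis \ref{hyp}, let $\rho$ be a lift of $\rhobar$ to an artinian local $\OO$-algebra $B$ with residue field $\FF$. There are a reduced finite flat local $\OO$-algebra $B'$, a map $B'\to B$ and a lift of $\rho$ to $B'$ all of whose specializations to $\Qpbar$ are of type $h$.
\end{cor}

\begin{rema}
The theorem concerns the scheme $\Spec R$, and it would be false for the rigid generic fibre of $R$. There the de Rham points with weights in $[0,h]$ form a proper closed analytic subspace (\cite{BC}), and each potentially crystalline deformation space of type $h$ has codimension $3g^2$. So many analytic functions vanish at all points of type $h$, and the theorem says that no nonzero bounded function does. The assumption $h\neq0$ also matters. For $h=0$ inertia has finite image, and Jordan's theorem gives a group identity satisfied by all these images.
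\end{rema}

We now describe earlier work. The density of crystalline points of \emph{varying} weight was proved by Colmez and Kisin for $n=2$ (\cite{Col,Ki10}), and in general through the work of Chenevier, Nakamura and B\"ockle--Iyengar--Pa\v{s}k\=unas (\cite{Ch13,Nak,BIP2}). These proofs adapt the infinite fern of Gouv\^ea and Mazur (\cite{GM}). The theorems of \cite{HelS,EP,BIP2} in \emph{fixed} weight rest on algebraic automorphic forms or on patched modules. In both cases the weight is prescribed by an algebraic representation of $\GL_n$, so it is regular. To our knowledge, density in $\Spec R$ was not known for any fixed weight with a repeated entry.

Our proof is a fern argument in fixed weight. Let $\mathfrak I\subset R$ be the ideal of a suitable union of components of the locus of type $h$. We show that $\mathfrak I$ is stable under derivations, which forces it to be zero. There are three steps:
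\begin{enumerate}
\item construct $2^g$ families of trianguline representations, the \emph{leaves}, through each of these components;
\item show that the tangent spaces of the leaves together span the tangent space of $\Spec R[1/p]$ at the generic point of the component;
\item show that $\mathfrak I$ vanishes along the leaves.
\end{enumerate}

The first two steps follow Chenevier's method (\cite{Ch11,Ch13}). As in \cite{BHS}, and in \cite{Wu} for non-regular weights, Fontaine's operator turns the second into linear algebra. For regular weights the relevant statements concern Borel subalgebras, and are due to Hellmann--Margerin--Schraen and Hernandez--Schraen (\cite{HMS,HerS}). We need a version for a parabolic subalgebra which uses only $2^g$ refinements (sections \ref{sec:env} and \ref{sec:local}).

The third step is the main difficulty, because the points of type $h$ are closed in each leaf and accumulate nowhere else on it. We therefore use the components which pass through a sum $V_1\oplus\dots\oplus V_g$ of two-dimensional representations coming from eigencurves. By a theorem of Liu--Wan--Xiao (\cite{LWX}), such a sum lies on a curve which reaches characteristic $p$, and on this curve the points of type $h$ are Zariski dense (section \ref{sec:eigen}). Bellovin's finiteness theorem (\cite{Bel24}) then shows that the Taylor coefficients of an element of $\mathfrak I$ along the leaf are sections of coherent sheaves on the curve, so they vanish identically (section \ref{sec:global}). The device of alternating between a change of refinement and a move near the boundary of weight space was used by Newton and Thorne for another purpose (\cite{NT}).

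The use of eigencurves accounts for Hypothesis \ref{hyp}. We do not treat other $p$-adic fields, other multiplicities of the weights, or other residual representations.

\section{A lemma on parabolic envelopes}\label{sec:env}

Let $\Sigma=\{1,\dots,g\}\times\{+,-\}$. The indices $(i,+)$ and $(i,-)$ are called \emph{partners}. A \emph{transversal} is a subset $I\subset\Sigma$ containing exactly one index from each pair of partners.

Let $W$ be a free module with basis $(e_a)_{a\in\Sigma}$ over a commutative ring $k$, and let $U_I$ be the span of the $e_a$ with $a\in I$. Let $F\subset W$ be a submodule such that $W=U_I\oplus F$ for every transversal $I$, and let $\mathfrak p\subset\End(W)$ be the algebra of endomorphisms preserving $F$. We write $(\phi_{I,a})_{a\in I}$ for the basis of $F^\perp=(W/F)^*$ dual to $(e_a)_{a\in I}$, and $(f_{I,b})_{b\notin I}$ for the basis of $F$ dual to $(e_b^*)_{b\notin I}$. For $c\in k^\Sigma$ we set
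\[ t_I(c)=\sum_{a\in I}c_a\,e_a\otimes\phi_{I,a}+\sum_{b\notin I}c_b\,f_{I,b}\otimes e_b^*. \]
This is the unique $t\in\mathfrak p$ such that
\begin{equation}\label{eq:tI}
t(e_a)=c_ae_a\quad(a\in I),\qquad e_b^*\circ t=c_be_b^*\quad(b\notin I).
\end{equation}
Indeed the first condition determines $t$ on $U_I$ and the second determines it on $F$.

\begin{lemma}\label{lem:env}
Suppose that $k$ is a field and that all Pl\"ucker coordinates of $F$ in the basis $(e_a)$ are nonzero. Then the $t_I(c)$, for all transversals $I$ and all $c\in k^\Sigma$, span $\mathfrak p$.
\end{lemma}

\begin{proof}
We have $\mathfrak p=W\otimes F^\perp+F\otimes W^*$. So it suffices to show that for fixed $a$ the $\phi_{I,a}$ with $I\ni a$ span $F^\perp$, and that for fixed $b$ the $f_{I,b}$ with $I\not\ni b$ span $F$. The second assertion is the first one for the pair $(W^*,F^\perp)$.

For $J\subset\Sigma$, let $\langle J\rangle$ be the span in $W/F$ of the $e_j$ with $j\in J$. By assumption any $g$ of the $e_j$ form a basis of $W/F$. Fix a transversal $I\ni a$. For $a'\in I\setminus\{a\}$, let $I'$ be obtained from $I$ by replacing $a'$ by its partner. The kernels of $\phi_{I,a}$ and $\phi_{I',a}$ are the hyperplanes $\langle I\setminus\{a\}\rangle$ and $\langle I'\setminus\{a\}\rangle$. They are distinct, so they meet in $\langle I\setminus\{a,a'\}\rangle$. As $a'$ varies these subspaces intersect in zero, and when $g=1$ the kernel of $\phi_{I,a}$ is already zero. Hence the forms $\phi_{I,a}$ have no common nonzero root.
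\end{proof}

\section{Local deformation rings}\label{sec:local}

The goal of this section is Proposition \ref{prop:tangent}, which says that a function vanishing along the leaves has vanishing derivatives on the locus of type $h$.

We normalize the valuation $v$ of $\Qpbar$ by $v(p)=1$, and give the cyclotomic character the Hodge--Tate weight $1$. We write $z$ for the identity character of $\Qp^\times$, and put $\gamma=\exp(p)$. We write $D(V)$ for the $(\varphi,\Gamma)$-module over the Robba ring attached to a representation $V$, and $\Rob_B(\delta)$ for the module of rank one attached to a character $\delta:\Qp^\times\to B^\times$. Over a finite extension $E$ of $\Qp$,
\begin{equation}\label{eq:van}
H^0(\Rob_E(\delta))=H^2(\Rob_E(\delta))=0\quad\text{if $\delta|_{\Zp^\times}$ is not an integer power of $z$}
\end{equation}
(see \cite[\S6.2]{KPX}).

The statements of the introduction are insensitive to enlarging $\FF$ and to conjugating $\rhobar$. So we may assume that $\rhobar=\rhobar_1\oplus\dots\oplus\rhobar_g$, with each $\rhobar_i$ semisimple of dimension $2$.

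\begin{defin}\label{def:split}
A \emph{split point} is a lift $V=V_1\oplus\dots\oplus V_g$ of $\rhobar$, defined over a finite extension $E$ of $\OO[1/p]$, with the following properties. Each $V_i$ is crystabelline of dimension $2$ with weights $0$ and $h$, and its Weil--Deligne representation is the sum of two smooth characters $\chi_{i,+},\chi_{i,-}:\Qp^\times\to E^\times$. Moreover $-h<v(\chi_a(p))<0$ for all $a\in\Sigma$, and the restrictions of the $\chi_a$ to $\Zp^\times$ are pairwise distinct.
\end{defin}

Our normalization is that the $\chi_a(p)$ are the eigenvalues of the crystalline Frobenius over $\Qp(\mu_{p^m})$. Fix a split point $V$ for the rest of the section. By weak admissibility and the bounds on the slopes, the Hodge line of $V_i$ is not one of the two eigenlines. For a transversal $I$ we put $\delta_a=z^h\chi_a$ if $a\in I$, and $\delta_b=\chi_b$ if $b\notin I$. Berger's dictionary (\cite{Ber}) gives an exact sequence
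\begin{equation}\label{eq:seq}
0\longrightarrow\bigoplus_{a\in I}\Rob_E(\delta_a)\longrightarrow D(V)\longrightarrow\bigoplus_{b\notin I}\Rob_E(\delta_b)\longrightarrow0 .
\end{equation}
Note that \eqref{eq:van} applies to $\delta_a/\delta_b$ for all $a\neq b$ in $\Sigma$.

Let $\mathcal C_E$ be the category of artinian local $E$-algebras with residue field $E$. The completion $\widehat R$ of $R\otimes_\OO E$ at $V$ pro-represents the framed deformations of $V$ on $\mathcal C_E$. The $V_i$ are irreducible, so comparing weights gives $\Hom(V,V(1))=0$. Hence $\widehat R$ is a power series ring over $E$.

\begin{defin}
The \emph{leaf} $L_I$ is the following functor on $\mathcal C_E$. An element of $L_I(B)$ is a framed deformation $V_B$ of $V$, together with deformations $\delta_{a,B}$ of the $\delta_a$, such that \eqref{eq:seq} lifts to an exact sequence
\[ 0\longrightarrow\bigoplus_{a\in I}\Rob_B(\delta_{a,B})\longrightarrow D(V_B)\longrightarrow\bigoplus_{b\notin I}\Rob_B(\delta_{b,B})\longrightarrow0 . \]
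Its \emph{weight} is the tuple $(\delta_{a,B}|_{\Zp^\times})_{a\in\Sigma}$.
\end{defin}

We need equations for $L_I$ which keep their meaning when $p$ is not invertible. A \emph{pseudoaffinoid algebra} is a complete Tate $\Zp$-algebra with a noetherian ring of definition formally of finite type over $\Zp$. Finite $\Qp$-algebras are examples. The following result is due to Bellovin (\cite{Bel23,Bel24}), and to Berger--Colmez and Kedlaya--Pottharst--Xiao when $p$ is invertible (\cite{BC,KPX}).

\begin{theor}[Bellovin]\label{thm:Bel}
Let $A$ be a pseudoaffinoid algebra. To a continuous representation $V_A:G_{\Qp}\to\GL_n(A)$ and to a continuous character $\delta:\Qp^\times\to A^\times$ are attached $(\varphi,\Gamma)$-modules $D(V_A)$ and $\Rob_A(\delta)$. They commute with base change, and are the usual ones when $p\in A^\times$. The cohomology of a $(\varphi,\Gamma)$-module over $A$ is computed, compatibly with base change, by a complex $C^0\to C^1\to C^2$ of finite projective $A$-modules.
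\end{theor}

For a $(\varphi,\Gamma)$-module $M$ over $A$, let $Q(M)$ be the cokernel of $(C^1)^*\to(C^0)^*$. It is a finite $A$-module, and $H^0(M\otimes_AB)=\Hom_A(Q(M),B)$ for every finite $A$-algebra $B$. Given $V_A$ and characters $(\delta_{a,A})_{a\in\Sigma}$, we define the ideal
\[ \mathfrak a_I(A)=\sum_{a\in I}\Fitt_0Q\big(D(V_A)(\delta_{a,A}^{-1})\big)+\sum_{b\notin I}\Fitt_0Q\big(D(V_A)^\vee(\delta_{b,A})\big)\ \subset A. \]
Its formation commutes with base change.

\begin{prop}\label{prop:leaf}
\begin{enumerate}
\item A pair $(V_B,(\delta_{a,B}))$ lies in $L_I(B)$ if and only if $\mathfrak a_I(B)=0$. In particular $L_I$ is pro-represented by a complete local noetherian $E$-algebra.
\item The map from $L_I$ to the deformation functor of $(\delta_a)_{a\in\Sigma}$ is formally smooth.
\item Forgetting the characters identifies the locus of constant weight in $L_I$ with the functor of de Rham deformations of $V$. These deformations are of type $h$.
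\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:van} and \eqref{eq:seq}, each of the $2g$ modules in the definition of $\mathfrak a_I$ has a one-dimensional $H^0$ over $E$. The corresponding $B$-module $Q$ is therefore cyclic, isomorphic to $B/\Fitt_0Q$. A generator of $H^0$ over $E$ lifts to $\Hom_B(Q,B)$ exactly when $\Fitt_0Q=0$. So $\mathfrak a_I(B)=0$ if and only if both maps in \eqref{eq:seq} lift. If they do, their composite is zero, by \eqref{eq:van} and d\'evissage. The resulting complex of flat $B$-modules is exact modulo $\mathfrak m_B$, hence exact.

(2) Let $B'\to B$ be surjective, and take a point of $L_I(B)$ and lifts $\delta_{a,B'}$ of its characters. The extension class lies in $\bigoplus_{a\in I,b\notin I}H^1(\Rob_B(\delta_{a,B}/\delta_{b,B}))$. It lifts to $B'$, by the vanishing of $H^2$ in \eqref{eq:van}. The resulting $(\varphi,\Gamma)$-module is a successive extension of copies of $D(V)$, so it is \'etale. It thus comes from a deformation of $V_B$ to $B'$, and we lift the framing arbitrarily.

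(3) In constant weight, $D(V_B)$ is an extension of a de Rham module of weight $0$ by a de Rham module of weight $h$. It is de Rham because $H^1(G_{\Qp},t^hB_\dR^+)=0$.

Conversely let $V_B$ be de Rham, hence potentially semistable. Inertia acts on its Fontaine module through the distinct characters $\chi_a|_{\Zp^\times}$, which split this module into $2g$ free $B$-modules of rank one. These are stable under $\varphi$ and $N$. So $N=0$ and $V_B$ is crystabelline, with uniquely determined smooth characters $\chi_{a,B}$. The span of the lines indexed by $I$ is complementary to $\Fil^0$, since this is so modulo $\mathfrak m_B$. By \cite{Ber} we obtain a lift of \eqref{eq:seq}, with the characters $z^h\chi_{a,B}$ for $a\in I$ and $\chi_{b,B}$ for $b\notin I$.
\end{proof}

Let $S=\widehat R/J$ be the ring of de Rham deformations of $V$. By (2) and (3) it is a power series ring over $E$. It is even formally smooth over the ring of deformations of the eigenvalues $(\chi_a(p))_{a\in\Sigma}$.

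Let $c\in\ZZ^\Sigma$. We say that $f\in\widehat R$ \emph{vanishes on $L_I$ in the direction $c$} if it vanishes at each point of $L_I(B)$, for $B\in\mathcal C_E$, whose weight has the form
\begin{equation}\label{eq:dir}
\delta_{a,B}(\gamma)=\delta_a(\gamma)(1+\tau)^{c_a}\quad(a\in\Sigma),\qquad\text{with }\tau\in\mathfrak m_B .
\end{equation}

\begin{prop}\label{prop:tangent}
Let $f\in J$. Suppose that for each transversal $I$, the directions in which $f$ vanishes on $L_I$ span $\QQ^\Sigma$. Then $\partial f\in J$ for every continuous $E$-derivation $\partial$ of $\widehat R$.
\end{prop}

\begin{proof}
Let $W=\varprojlim_j D_\dR(V_{S/\mathfrak m_S^j})$. The inertial characters split $W$ into free lines $Se_a$, and $F=\Fil^0W$ satisfies $W=U_I\oplus F$ for all $I$. This is the setting of section \ref{sec:env}, with $k=S$.

The Pl\"ucker coordinates of $F$ are nonzero in the domain $S$. To see this, keep the Frobenius and the descent datum of $V$ constant and deform its Hodge filtration universally. Over an artinian base the resulting filtered module is a successive extension of admissible modules, so it is admissible. We obtain a map from $S$ to a completed local ring of the Grassmannian which sends $F$ to the tautological subspace. No Pl\"ucker coordinate vanishes in that ring.

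Let $\Theta$ be the $S$-module of continuous $E$-derivations $\widehat R\to S$. An element $\theta\in\Theta$ is the same as a map $\widehat R\to S[\eps]$ lifting the projection, where $\eps^2=0$. For $B=S/\mathfrak m_S^j$ it gives a deformation $\widetilde V$ of $V_B$ to $B[\eps]$.

We use the functor $D_{\mathrm{pdR}}$ (\cite{Fon}, \cite[\S\S3.1--3.3]{BHS}). To a $(\varphi,\Gamma)$-module over an object of $\mathcal C_E$, whose Sen weights are integers modulo the maximal ideal, it attaches a free filtered module with a nilpotent endomorphism preserving the filtration. It commutes with extension of scalars. The endomorphism is zero exactly when the module is de Rham, and then $D_{\mathrm{pdR}}=D_\dR$. In rank one the endomorphism is, up to a fixed sign, the nilpotent part of the Sen weight.

The endomorphism attached to $\widetilde V$ is zero modulo $\eps$, so it is $\eps$ times an endomorphism of $D_\dR(V_B)$ preserving $\Fil^0$. In the limit over $j$ we get a map
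\[ \nu:\Theta\longrightarrow\mathfrak p\subset\End_S(W). \]
It is $S$-linear, because linear combinations of two derivations are obtained by extension of scalars from $B[\eps_1,\eps_2]/(\eps_1,\eps_2)^2$. If $\nu(\theta)=0$ then all the $\widetilde V$ are de Rham, so $\theta(J)=0$. In particular
\begin{equation}\label{eq:ker}
\nu(\theta)=0\ \Longrightarrow\ \theta(f)=0 .
\end{equation}

Suppose that $f$ vanishes on $L_I$ in the direction $c$. By Proposition \ref{prop:leaf}, the universal $S$-point of $L_I$ of constant weight lifts to an $S[\eps]$-point with weight \eqref{eq:dir} for $\tau=\eps$. This gives $\theta_{I,c}\in\Theta$ with $\theta_{I,c}(f)=0$. The nilpotent part of the Sen weight of its character of index $a$ is $c_a\eps/p$. Apply $D_{\mathrm{pdR}}$ to the two maps in the lift of \eqref{eq:seq}. This shows that $\pm p\,\nu(\theta_{I,c})$ satisfies \eqref{eq:tI}, so it equals $t_I(c)$.

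By Lemma \ref{lem:env} the $\nu(\theta_{I,c})$ span $\mathfrak p$ over the fraction field of $S$. So for any $\theta\in\Theta$ there is a nonzero $s\in S$ such that $s\theta$ differs from a linear combination of the $\theta_{I,c}$ by an element of $\ker\nu$. By \eqref{eq:ker} we get $s\theta(f)=0$, whence $\theta(f)=0$. We conclude by taking for $\theta$ the reduction of $\partial$ modulo $J$.
\end{proof}

\section{Eigenvarieties and the boundary of weight space}\label{sec:eigen}

Here we construct a set of split points which is stable under change of transversal, and a supply of curves through each of them.

Let $\mathcal W$ be the rigid space of characters of $\Zp^\times$ over $\OO[1/p]$. For $w=(w_+,w_-)\in\mathcal W^2$ put $r(w)=v\big((w_+/w_-)(\gamma)-1\big)$. Let $\mathcal H\subset\mathcal W^2$ be the open subspace where $r(w)<1$. Its connected components are indexed by the restrictions of $w_+$ and $w_-$ to $\mu_{p-1}$.

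\begin{prop}\label{prop:eigen}
Let $1\leq i\leq g$. After enlarging $\FF$, there are a rigid space $\mathcal E_i$, a map $x\mapsto V_x$ from $\mathcal E_i$ to the rigid space of lifts of $\rhobar_i$, and characters $\delta_+,\delta_-:\Qp^\times\to\OO(\mathcal E_i)^\times$, with the following properties.
\begin{enumerate}
\item At every point, $\delta_+\delta_-=\det V_x$ and $v(\delta_+(p))>0$.
\item Let $w=(\delta_+,\delta_-)|_{\Zp^\times}$. Then $w^{-1}(\mathcal H)$ is nonempty, and is a disjoint union of \emph{sheets}, each finite and flat over a connected component of $\mathcal H$. On each sheet $v(\delta_+(p))/r(w)$ is bounded.
\item Suppose that at $x$ the characters $\chi_+=z^{-h}\delta_+$ and $\chi_-=\delta_-$ are smooth and distinct on $\Zp^\times$, and that $v(\delta_+(p))<h$. Then $V_x$ is crystabelline with weights $0,h$ and characters $\chi_+,\chi_-$. Moreover $x$ has a \emph{twin} $x'\in\mathcal E_i$, with $V_{x'}=V_x$, at which $(\delta_+,\delta_-)=(z^h\chi_-,\chi_+)$.
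\end{enumerate}
\end{prop}

\begin{proof}
We first globalize $\rhobar_i$. After enlarging $\FF$ it is a sum of two characters, or it is induced from a character of $G_{\QQ_{p^2}}$. Choose an imaginary quadratic field $M$ in which $p$ is split in the first case and inert in the second. Choose an odd prime $\ell\neq p$ inert in $M$, and a character of $M_\ell^\times$ of $\ell$-power order which differs from its conjugate. By \cite[Lemma 4.1.1]{CHT} there is a character $G_M\to\overline\FF_p^\times$ with the prescribed components above $p$ and $\ell$. Its induction $\overline r$ to $G_\QQ$ is odd, restricts to $\rhobar_i$ at $p$, and is absolutely irreducible at $\ell$. Being dihedral, it comes from a newform of weight at least $2$. This form is supercuspidal at $\ell$, so it transfers to the definite quaternion algebra of discriminant $\ell$.

Let $\mathcal C$ be the reduced eigencurve of this quaternion algebra at a small enough neat tame level (\cite{Buz,Ch04,Ch05}). We view $\mathcal C\times\mathcal W$ as the space of its twists. Let $\mathcal E$ be the open and closed subspace on which the residual representation is $\overline r$. It is nonempty, because a mod $p$ eigensystem always has a vector fixed by the pro-$p$ Iwahori subgroup, and so lifts to a twist of a form of finite slope.

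As $\overline r$ is absolutely irreducible, $\mathcal E$ maps to the deformation space of $\overline r$. We fix a universal lift of $\overline r$ and restrict it to $G_{\Qp}$. This defines $V_x$, which depends only on the global representation attached to $x$. We use the cohomological normalization. Thus $\delta_+$ sends $p$ to $U_p$ and is the twisting character on $\Zp^\times$, and $\delta_-=\delta_+^{-1}\det V_x$. Let $\mathcal E_i\subset\mathcal E$ be the complement of the ordinary locus, which is open and closed. Then (1) holds.

A point as in (3) is a twist of a form of weight $h+1$, with nebentypus ramified at $p$ and slope less than $h$. It is classical (\cite{Buz}), and local-global compatibility at $p$ describes $V_x$. Its automorphic representation is an irreducible principal series at $p$. The other refinement of this representation, i.e.\ the Atkin--Lehner twist, is a point $x'\in\mathcal E$ of slope $h-v(\delta_+(p))>0$. This proves (3).

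We turn to (2). Let $\kappa$ denote the weight on $\mathcal C$. By \cite[Theorem 1.3]{LWX}, the part of the spectral curve of $U_p$ above the region $v(\kappa(\gamma)-1)<1$ is a disjoint union of spaces finite and flat over this region, and on each of them $v(U_p)/v(\kappa(\gamma)-1)$ is bounded. The curve $\mathcal C$ is finite over the spectral curve and flat over $\mathcal W$. Moreover $\kappa$ equals $w_+/w_-$ up to a fixed power of $z$, and $v(\gamma-1)=1$. This gives the sheets.

It remains to see that $w^{-1}(\mathcal H)$ is nonempty. The image of an irreducible component of $\mathcal C$ has finite complement in a component of $\mathcal W$ (\cite{Ch04}). So it suffices that $\mathcal E_i\neq\emptyset$. If $\mathcal E$ has an ordinary component, this component contains a classical point of weight $2$ with wildly ramified nebentypus, whose other refinement has slope $1$. Otherwise $\mathcal E_i=\mathcal E$.
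\end{proof}

A point $x=(x_1,\dots,x_g)$ of $\prod_i\mathcal E_i$ gives a lift $V_x=\bigoplus_iV_{x_i}$ of $\rhobar$ and characters $(\delta_a)_{a\in\Sigma}$. Put $h_{i,+}=h$, $h_{i,-}=0$ and $\chi_a=z^{-h_a}\delta_a$.

\begin{defin}
The point $x$ is \emph{good} if $v(\delta_{i,+}(p))<h$ for all $i$, and if there are a primitive $p^m$-th root of unity $\zeta$, with $m\geq1$, and a vector $c\in\ZZ^\Sigma$ such that:
\begin{itemize}
\item $\chi_a(\gamma)=\zeta^{c_a}$ for all $a\in\Sigma$;
\item the $c_a$ are pairwise distinct modulo $p^m$;
\item each $c_{i,+}-c_{i,-}$ is prime to $p$.
\end{itemize}
We then call $c$ an \emph{exponent} of $x$.
\end{defin}

If $c$ is an exponent of $x$, so is every element of $c+p^m\ZZ^\Sigma$. Hence the exponents of a good point span $\QQ^\Sigma$.

By Proposition \ref{prop:eigen}, if $x$ is good then $V_x$ is a split point, and its characters $\delta_a$ are those attached to the transversal $I_+=\{(i,+):1\leq i\leq g\}$. Let $I$ be any transversal, and replace $x_i$ by its twin whenever $(i,-)\in I$. We obtain a good point $x^I$ with $V_{x^I}=V_x$. After relabelling the characters, the leaf $L_I$ at $x$ is the leaf $L_{I_+}$ at $x^I$.

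\begin{prop}\label{prop:curve}
Good points exist. Let $x$ be a good point and $c$ an exponent of $x$, relative to $\zeta$. There are a pseudoaffinoid Dedekind $\OO$-algebra $A$ of characteristic $0$, an element $T\in A$, a continuous map $\phi:R\to A$ and continuous characters $\delta_{a,A}:\Qp^\times\to A^\times$ such that:
\begin{enumerate}
\item $\delta_{a,A}(\gamma)=\gamma^{h_a}(1+T)^{c_a}$ for all $a\in\Sigma$;
\item some map $A\to\Qpbar$ sending $1+T$ to $\zeta$ specializes these data to those of $x$;
\item at infinitely many maximal ideals of $A$, these data specialize to those of a good point.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal A$ be the annulus $0<v(T)\leq1/2$ over $\OO[1/p]$. As $p$ is odd, it contains $\zeta-1$ for every nontrivial root of unity $\zeta$ of $p$-power order. The Laurent expansion shows that its ring of functions bounded by $1$ is
\[ \Lambda=\OO[[T]]\langle p/T^2\rangle . \]
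This is a regular, $T$-adically complete domain of dimension $2$, and $\Lambda/T=\FF[p/T^2]$.

Take a sheet $Z_i\subset\mathcal E_i$ for each $i$, and a vector $c\in\ZZ^\Sigma$ with pairwise distinct entries and with each $c_{i,+}-c_{i,-}$ prime to $p$. The formula in (1) defines a map from $\mathcal A$ to the component of $\mathcal H$ below $Z_i$, along which $r(w)=v(T)$. The fibre product over $\mathcal A$ of the pullbacks of the $Z_i$ is finite and flat over $\mathcal A$. Let $X$ be the normalization of one of its irreducible components. It is again finite and flat over $\mathcal A$.

On $X$, the functions $v(\delta_{i,+}(p))/v(T)$ are bounded. So every point of $X$ at which $1+T$ is a root of unity of large enough order is good. This proves the existence of good points. For the rest of the proof we take the given exponent $c$, and choose the $Z_i$ and $X$ to pass through $x$.

Let $A^+$ be the ring of functions on $X$ bounded by $1$. The characteristic polynomial over $\mathcal A$ of such a function has coefficients in $\Lambda$. So $A^+$ is a normal domain, integral over $\Lambda$, whose elements have bounded degree. As the characteristic is $0$, it is finite over $\Lambda$. Hence $A=A^+[1/T]$ is pseudoaffinoid. It is Dedekind, because $T$ lies in the Jacobson radical of the two-dimensional ring $A^+$.

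The map from $X$ to the space of lifts of $\rhobar$ gives $\phi:R\to A^+$. Let us check that $\phi$ is continuous for the $T$-adic topology. If $u\in\mathfrak m_R$, then $|\phi(u)|<1$ at each point of $X$. The non-leading coefficients of the characteristic polynomial of $\phi(u)$ thus have absolute value less than $1$ at each point of the circle $v(T)=1/2$. Their images in $\FF[p/T^2]$ vanish on $\overline\FF_p^\times$, so these coefficients lie in $T\Lambda$. Therefore a power of $\phi(u)$ lies in $TA^+$. As $\mathfrak m_R$ is finitely generated, $\phi$ is continuous.

By Proposition \ref{prop:eigen}, both $\delta_{i,+}(p)$ and $T^N/\delta_{i,+}(p)$ lie in $A^+$ for some $N$. So $\delta_{i,+}(p)\in A^\times$. Then $\delta_{i,-}(p)\in A^\times$ as well, since $\delta_{i,+}\delta_{i,-}$ is the determinant of a lift. Continuity on $\Zp^\times$ follows from (1). Finally, good points at which $1+T$ has different orders give different maximal ideals of $A$, which proves (3).
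\end{proof}

\section{Global and local settings}\label{sec:global}

For a good point $x$, we write $\widehat R_x$, $J_x$ and $S_x$ for the objects of section \ref{sec:local} attached to $V_x$. Let
\[ \mathfrak I=\{f\in R:\ f\in J_x\text{ for every good point }x\}. \]

\begin{prop}\label{prop:vanish}
Let $f\in\mathfrak I$, let $x$ be a good point and let $c$ be an exponent of $x$. Then $f$ vanishes in the direction $c$ on the leaf $L_{I_+}$ at $x$.
\end{prop}

\begin{proof}
Let $A$ be given by Proposition \ref{prop:curve}. We first form the infinitesimal neighbourhoods of the graph of $\phi$. Write $R=\OO[[X_1,\dots,X_d]]/\mathfrak r$. Introduce variables $Y_1,\dots,Y_d$ and $(u_a)_{a\in\Sigma}$, and let $\mathfrak n$ be the ideal that they generate. For $N\geq1$ put
\[ A_N=A[Y,u]\big/\big(\mathfrak n^N,\ P(\phi(X)+Y)\text{ for }P\in\mathfrak r\big). \]
Here $P(\phi(X)+Y)$ is defined by its Taylor expansion in $Y$, whose coefficients converge because the $\phi(X_j)$ are topologically nilpotent. The ring $A_N$ is finite over $A$, hence pseudoaffinoid. It receives a continuous map from $R$, given by $X\mapsto\phi(X)+Y$. We equip it with the characters which agree with $\delta_{a,A}$ on $\Zp^\times$ and send $p$ to $\delta_{a,A}(p)(1+u_a)$.

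Using Theorem \ref{thm:Bel} we can define the finite $A$-algebra
\[ C_N=A_N/\mathfrak a_{I_+}(A_N). \]
By base change, $C_N=C_{N+1}/\mathfrak n^N$. The ideal $\mathfrak a_{I_+}(A)$ is contained in each of the infinitely many maximal ideals which give good points. So it is zero, and $C_1=A$.

Let $y:A\to E$ be a map which gives a good point. Let $\widehat A_y$ be the completion of $A\otimes_\OO E$ at $y$. It is a discrete valuation ring, finite and free over $E[[T-T(y)]]$. Let $B\in\mathcal C_E$ be an $\widehat A_y$-algebra. To give an $A$-algebra map from some $A_N$ to $B$ is to give a framed deformation of $V_y$, and deformations of the characters with the weight prescribed by $\widehat A_y$. By Proposition \ref{prop:leaf}(1), the ring
\[ \widehat C_y=\varprojlim_N\,C_N\otimes_A\widehat A_y \]
thus pro-represents the fibre product of the leaf $L_{I_+}$ at $y$ with $\operatorname{Spf}\widehat A_y$ over the space of weights. This has two consequences.

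First, by Proposition \ref{prop:leaf}(3), $\widehat C_y\otimes_{\widehat A_y}E=S_y$. Since $f\in J_y$, the image of $f$ in $C_N\otimes_{A,y}E$ is zero.

Second, by Proposition \ref{prop:leaf}(2), $\widehat C_y$ is a power series ring over $\widehat A_y$. As $C_1=A$, the ideal $\mathfrak n\widehat C_y$ is the kernel of an $\widehat A_y$-algebra map $\widehat C_y\to\widehat A_y$. So it is generated by a system of variables. It follows that $C_N\otimes_A\widehat A_y=\widehat C_y/\mathfrak n^N$ is free over $\widehat A_y$.

The quotient of $C_N$ by its $A$-torsion is a finite projective module over the Dedekind ring $A$. By the first consequence, the image of $f$ in this module vanishes modulo infinitely many maximal ideals, so it is zero. Thus $f$ is a torsion element of $C_N$. By the second consequence, applied to $y=x$, it is zero in $C_N\otimes_A\widehat A_x$. This holds for every $N$, so $f$ is zero in $\widehat C_x$.

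Now take a point of $L_{I_+}(B)$ with weight \eqref{eq:dir}. Make $B$ an algebra over $E[[T-T(x)]]$ by $1+T\mapsto\zeta(1+\tau)$, and put
\[ B'=B\otimes_{E[[T-T(x)]]}\widehat A_x . \]
This is an object of $\mathcal C_E$ which contains $B$. Over $B'$ our point comes from a map $\widehat C_x\to B'$. So the value of $f$ at this point is zero in $B'$, and hence in $B$.
\end{proof}

\begin{theor}\label{thm:zero}
The ideal $\mathfrak I$ is zero.
\end{theor}

\begin{proof}
Let $f\in\mathfrak I$ and let $x$ be a good point. We apply Proposition \ref{prop:vanish} to each $x^I$ and to all its exponents. This shows that $f$ satisfies the assumption of Proposition \ref{prop:tangent} at $V_x$. A continuous $\OO$-derivation $\partial$ of $R$ extends to $\widehat R_x$, so $\partial f\in J_x$. As $x$ is arbitrary, $\partial\mathfrak I\subset\mathfrak I$.

Fix a good point $x$. The module of continuous differentials of $R$ is finite and $\widehat R_x$ is flat over $R$. Hence the continuous derivations of $R$ generate those of $\widehat R_x$. So $\mathfrak I\widehat R_x$ is a proper ideal of a power series ring in characteristic $0$, stable under all partial derivatives. Such an ideal is zero.

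By \cite{BIP1}, $R$ is flat over $\OO$ and reduced, and its irreducible components correspond to the characters of the group of $p$-power roots of unity in $\Qp$. As $p$ is odd, $R$ is a domain. It therefore injects into $\widehat R_x$, and $\mathfrak I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in R$ vanish at all points of type $h$, and let $x$ be a good point. By \cite[Theorems 2.7.6 and 3.3.8]{Ki08}, a quotient $R_x^{\mathrm{cr}}$ of $R\otimes_\OO E$ classifies, on finite $E$-algebras, the potentially crystalline lifts with the Hodge type and the inertial type of $V_x$. This quotient is regular, hence reduced, and it is Jacobson. All its points are of type $h$, so $f$ is zero in it. The map $R\to S_x$ factors through $R_x^{\mathrm{cr}}$, so $f\in J_x$. Thus $f\in\mathfrak I=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
The finite intersections of kernels of points of type $h$ form a filtered family of ideals of $R$. Its intersection is zero by Theorem \ref{thm:main}. By Chevalley's lemma one of these ideals, say $\mathfrak b$, is contained in the open kernel of the map $R\to B$ given by $\rho$. We take $B'=R/\mathfrak b$.
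\end{proof}

\appendix

\section{Weil numbers and abelian varieties}

In this appendix $h=1$, and we prove Corollary \ref{cor:ab}. A \emph{Weil number} is an algebraic integer in $\Qpbar$ all of whose complex conjugates have absolute value $\sqrt p$. The first lemma uses Robinson's method of perturbing Chebyshev polynomials (\cite{Rob}).

\begin{lemma}\label{lem:weil}
Every $\alpha\in\Qpbar$ with $0<v(\alpha)<1$ is a $p$-adic limit of Weil numbers.
\end{lemma}

\begin{proof}
Let $\beta=\alpha+p/\alpha$, and let $q\in\Zp[X]$ be its minimal polynomial, of degree $e$. Let $P_d\in\ZZ[X]$ be the monic polynomial of degree $d$ with $P_d(y+p/y)=y^d+(p/y)^d$. It takes the values $\pm2p^{d/2}$ alternately at $d+1$ points of $[-2\sqrt p,2\sqrt p]$.

Fix $N>2v(q'(\beta))$. We add to $P_d$ a polynomial of degree less than $2e$, with integer coefficients in $[0,p^N)$, so that the sum $P$ is congruent to $q$ modulo $(q^2,p^N)$. The added polynomial is bounded on the interval independently of $d$. So for large $d$ the polynomial $P$ is monic and has all its roots in $(-2\sqrt p,2\sqrt p)$.

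Modulo $p^N$ we have $P(\beta)\equiv0$ and $P'(\beta)\equiv q'(\beta)$. By Hensel's lemma $P$ has a root $\beta'$ with $v(\beta'-\beta)\geq N-v(q'(\beta))$. The roots of $Y^2-\beta'Y+p$ are Weil numbers, and one of them tends to $\alpha$ as $N\to\infty$.
\end{proof}

The second lemma uses Zarhin's trick to obtain a polarization.

\begin{lemma}\label{lem:alg}
Let $V$ be a point of type $1$ whose characters $\chi_a$ are pairwise distinct on $\Zp^\times$. If all the $\chi_a(p)^{-1}$ are Weil numbers, then $V$ is a direct summand of $V_p(\mathsf A)\otimes\Qpbar$ for an abelian variety $\mathsf A/\Qp$ with potentially good reduction.
\end{lemma}

\begin{proof}
Let $V$ be defined over $E$ and crystalline over $K=\Qp(\mu_{p^m})$. The residue field of $K$ is $\FF_p$. We view $D=D_{\mathrm{cris}}(V|_{G_K})$ as an isocrystal over $\FF_p$, forgetting the action of $E$. Its Frobenius is semisimple, and the inverses of its eigenvalues are Weil numbers.

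By Honda--Tate theory there is an abelian variety $\mathsf A_0/\FF_p$ whose covariant isocrystal has the form $D_0=D\oplus D_1$. The summand $D_1$ is the isocrystal of a $p$-divisible group over $\FF_p$, which we lift to $\OO_K$. This puts on $D_0\otimes K$ an admissible filtration with jumps $-1$ and $0$, for which the filtered module $D$ is a direct summand.

Polarize $\mathsf A_0$, and give $\mathsf A_0^4$ the product polarization. The sum of four squares is a hyperbolic form over $\Qp$. So $D_0^4$ is the direct sum of two Lagrangian sub-isocrystals, each isomorphic to $D_0^2$. We give the first the filtration above, and the second the dual filtration. The filtration of $D_0^4\otimes K$ so obtained is admissible and Lagrangian.

By \cite[Theorem 0.3]{Ki06} it comes from a $p$-divisible group $\mathcal G$ over $\OO_K$. The special fibre of $\mathcal G$ is the $p$-divisible group of an abelian variety $\mathsf A_1$ isogenous to $\mathsf A_0^4$. By Tate's full faithfulness theorem, a multiple of the polarization lifts to $\mathcal G$. The theorems of Serre--Tate and of Grothendieck then lift $\mathsf A_1$ to an abelian scheme over $\OO_K$ with $p$-divisible group $\mathcal G$. Its rational Tate module has $V|_{G_K}$ as a direct summand. Since $V$ is a direct summand of $\Ind_{G_K}^{G_{\Qp}}(V|_{G_K})$, we can take for $\mathsf A$ the Weil restriction to $\Qp$ of the generic fibre of this abelian scheme.
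\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ab}]
Let $f\in R$ vanish at all the points of the statement, and let $x$ be a good point. By \cite[\S\S2.5 and 2.7]{Ki08}, the $\chi_a(p)$ are analytic functions on the rigid space attached to $R_x^{\mathrm{cr}}$. They define a map to $\mathbb G_m^{\Sigma}$, which is smooth at $V_x$ by Proposition \ref{prop:leaf}. On a small neighbourhood of $V_x$ this map is a projection of polydiscs. By Lemma \ref{lem:weil}, the points at which all the $\chi_a(p)^{-1}$ are Weil numbers are $p$-adically dense in this neighbourhood. By Lemma \ref{lem:alg}, $f$ vanishes at these points. So it vanishes on the neighbourhood, and $f\in J_x$. As $x$ is arbitrary, $f\in\mathfrak I$, and $f=0$ by Theorem \ref{thm:zero}.
\end{proof}

\begin{thebibliography}{HMS22}

\bibitem[Bel23]{Bel23} R.~Bellovin, \emph{Galois representations over pseudorigid spaces}, J. Th\'eor. Nombres Bordeaux 35 (2023).

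\bibitem[Bel24]{Bel24} R.~Bellovin, \emph{Cohomology of $(\varphi,\Gamma)$-modules over pseudorigid spaces}, Int. Math. Res. Not. (2024).

\bibitem[Ber08]{Ber} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque 319 (2008).

\bibitem[BC08]{BC} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).

\bibitem[BIP23a]{BIP1} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi 11 (2023).

\bibitem[BIP23b]{BIP2} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\=unas, \emph{Zariski density of crystalline points}, Proc. Natl. Acad. Sci. USA 120 (2023).

\bibitem[BHS19]{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).

\bibitem[Buz04]{Buz} K.~Buzzard, \emph{On $p$-adic families of automorphic forms}, in Modular curves and abelian varieties, Progr. Math. 224 (2004).

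\bibitem[Che04]{Ch04} G.~Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $\GL_n$}, J. reine angew. Math. 570 (2004).

\bibitem[Che05]{Ch05} G.~Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. 126 (2005).

\bibitem[Che11]{Ch11} G.~Chenevier, \emph{On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[Che13]{Ch13} G.~Chenevier, \emph{Sur la densit\'e des repr\'esentations cristallines de $\mathrm{Gal}(\Qpbar/\Qp)$}, Math. Ann. 355 (2013).

\bibitem[CHT08]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).

\bibitem[Col08]{Col} P.~Colmez, \emph{Repr\'esentations triangulines de dimension $2$}, Ast\'erisque 319 (2008).

\bibitem[EP20]{EP} M.~Emerton and V.~Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. 7 (2020).

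\bibitem[Fon04]{Fon} J.-M.~Fontaine, \emph{Arithm\'etique des repr\'esentations galoisiennes $p$-adiques}, Ast\'erisque 295 (2004).

\bibitem[GM98]{GM} F.~Gouv\^ea and B.~Mazur, \emph{On the density of modular representations}, in Computational perspectives on number theory, AMS/IP Stud. Adv. Math. 7 (1998).

\bibitem[HMS22]{HMS} E.~Hellmann, C.~Margerin and B.~Schraen, \emph{Density of automorphic points in deformation rings of polarized global Galois representations}, Duke Math. J. 171 (2022).

\bibitem[HS16]{HelS} E.~Hellmann and B.~Schraen, \emph{Density of potentially crystalline representations of fixed weight}, Compos. Math. 152 (2016).

\bibitem[HS22]{HerS} V.~Hernandez and B.~Schraen, \emph{The infinite fern in higher dimensions}, arXiv:2210.10564.

\bibitem[KPX14]{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

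\bibitem[Kis06]{Ki06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253 (2006).

\bibitem[Kis08]{Ki08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).

\bibitem[Kis10]{Ki10} M.~Kisin, \emph{Deformations of $G_{\Qp}$ and $\GL_2(\Qp)$ representations}, Ast\'erisque 330 (2010).

\bibitem[LWX17]{LWX} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).

\bibitem[Nak14]{Nak} K.~Nakamura, \emph{Zariski density of crystalline representations for any $p$-adic field}, J. Math. Sci. Univ. Tokyo 21 (2014).

\bibitem[NT21]{NT} J.~Newton and J.~Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. IH\'ES 134 (2021).

\bibitem[Rob62]{Rob} R.~M.~Robinson, \emph{Intervals containing infinitely many sets of conjugate algebraic integers}, in Studies in mathematical analysis and related topics, Stanford Univ. Press (1962).

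\bibitem[Wu24]{Wu} Z.~Wu, \emph{Local models for the trianguline variety and partially classical families}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\end{thebibliography}

\end{document}
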